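\documentclass{amsart}
\usepackage{amsmath,amssymb,bm}
\usepackage{hyperref}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\pfrak}{\mathfrak{p}}
\newcommand{\nfrak}{\mathfrak{n}}
\newcommand{\Kab}{K^{\mathrm{ab}}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\End}{\operatorname{End}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title[Loxton's Theorem over Function Fields]{Loxton's Theorem and Abelian Preperiodic Points over Global Function Fields}
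\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a global function field of characteristic $p$ with constant field $\FF_q$. We prove an analog of Loxton's theorem for $\Kab$: if the poles of $x\in\Kab$ are bounded by a divisor $D$ of $K$, then its conjugates under the unit ideles are the values of a polynomial function of degree at most $(q-1)\deg D$. We use this to determine all polynomials with infinitely many preperiodic points in the maximal abelian extension of some finite extension of $K$, which is the characteristic $p$ counterpart of a theorem of Dvornicich and Zannier. We do the same for regular endomorphisms of affine space and for H\'enon maps whose degree is not a power of $p$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Bounded sets in abelian extensions}
Let $K$ be a global function field of characteristic $p$ with constant field $\FF_q$. Let $\Kab\subset\Kbar$ be its maximal abelian extension, and let $\FF\subset\Kab$ be the algebraic closure of $\FF_q$. For a divisor $D=\sum D_v v$ of $K$, put
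\[ \LL(D):=\{x\in\Kab : \ord(x)\geq -D_v \text{ for all $v$ and all extensions $\ord$ of $\ord_v$}\}. \]
This is a Galois stable $\FF$-vector space. A subset of $\Kab$ is \emph{bounded} if it lies in some $\LL(D)$. Bounded sets correspond to sets of algebraic numbers with bounded denominator and bounded house, the \emph{house} being the largest absolute value of a conjugate.

Let $\OO:=\prod_v \OO_v$ be the ring of integral adeles. For $u\in\OO^\times$ we write $\sigma_u$ for the Artin symbol of $u^{-1}$. By class field theory, the $\sigma_u$ form a subgroup of finite index in $\Gal(\Kab/\FF K)$.

\subsection{Loxton and Dvornicich--Zannier}
Loxton \cite{Lox} proved that a cyclotomic integer of bounded house is a sum of boundedly many roots of unity. Dvornicich and Zannier \cite{DZ} combined this with the description of torsion points on subvarieties of tori. They showed that a polynomial of degree at least two with infinitely many preperiodic points in the cyclotomic closure of a number field is conjugate to a power map or, up to sign, to a Chebyshev polynomial. Ji, Xie and Zhang \cite{JXZ} extended the method to Zariski dense sets of preperiodic points of regular endomorphisms and maps of H\'enon type. For recent work on abelian points over number fields, see Ferraguti--Pagano \cite{FP} and Ji--Song--Xie \cite{JSX}.

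In characteristic $p$, the closest work we know is that of Ferraguti, Ingram and Pagano \cite{FIP}. It concerns the related question of when a full backward orbit is abelian. They answer it for polynomials of degree less than $p$, and observe that Drinfeld modules give new examples from degree $p$ on. To our knowledge, no form of Loxton's theorem was available for function fields, and the problem of Dvornicich and Zannier was open there. The literal translation of Loxton's theorem, with Carlitz torsion points in place of roots of unity, is false (Remark \ref{rem:terms}). So the problem does not reduce to one about torsion points on a variety of fixed dimension.

\subsection{New results}
We bound a degree instead of a number of terms. A \emph{polynomial function of degree at most $k$} on $\OO$ is a $\Kbar$-linear combination of products of at most $k$ continuous $\FF_q$-linear forms $\OO\to\FF_q$.

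\begin{thm*}
For $x\in\LL(D)$, the map $u\mapsto\sigma_u(x)$ is the restriction to $\OO^\times$ of a polynomial function of degree at most $(q-1)\deg D$.
\end{thm*}

This is Theorem \ref{thm:loxton}. Its local input is the integral basis of Maurischat and Perkins \cite{MP}. For Carlitz cyclotomic fields it has an exact form, Corollary \ref{cor:carlitz}: an integer has house at most $q^{k/(q-1)}$ if and only if it is a polynomial of degree at most $k$ in torsion points.

A polynomial $f\in\Kbar[X]$ is \emph{isotrivial} if an affine change of variable conjugates it into $\FF[X]$. We say that $f$ is \emph{of CM type} if, after such a conjugation,
\[ f(X^e)=g(X)^e, \]
where $p\nmid e$, the polynomial $g$ is additive of degree $p^r>1$, and the Drinfeld $\FF_p[t]$-module $t\mapsto g$ has generic characteristic and complex multiplication. The last two conditions mean that $g'(0)\notin\FF$ and that the endomorphism ring has rank $r$ over $\FF_p[t]$. Examples over $\FF_q(\theta)$ are $X^q+\theta X$ and $X(X+\theta)^{q-1}$.

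\begin{thm*}
A polynomial $f\in K[X]$ of degree at least two has infinitely many preperiodic points in $L^{\mathrm{ab}}$ for some finite extension $L/K$ if and only if it is isotrivial or of CM type.
\end{thm*}

This is Theorem \ref{thm:DZ}. There is no restriction on $p$ or on the degree, and $f$ may be inseparable. In higher dimension we treat regular endomorphisms and H\'enon maps whose degree is not a power of $p$. Theorem \ref{thm:higher} shows that their abelian preperiodic points are finite in number, unless the map contains a dynamical system defined over $\FF$.

\section{Generalities}

\subsection{Notations and geometric degree}
We write $f^n$ for the $n$-th iterate of a map $f$. All ultraproducts are taken along a fixed non-principal ultrafilter on the positive integers. The \emph{geometric degree} of $x\in\Kab$ is $[\FF K(x):\FF K]$.

\begin{lem}[{\bf Bounded geometric degree}]\label{lem:finite}
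A bounded set whose elements have bounded geometric degree generates a finite extension of $\FF K$.
\end{lem}

\begin{proof}
Let $x\in\LL(D)$ have geometric degree $n$. If $\pi$ is a uniformizer at $v$, then $\pi^{D_v}x$ is integral above $v$. Comparing with the discriminant of $x$, whose divisor has degree zero, we see that the discriminant of $\FF K(x)/\FF K$ has degree at most $n(n-1)\deg D$. The same bound holds for the degree of the conductor of $K(x)/K$. As $K$ has finitely many effective divisors of bounded degree, one open subgroup of $\OO^\times$ fixes the whole set.
\end{proof}

\subsection{Digit monomials}\label{sec:digits}
Let $A:=\FF_q[\theta]$, and let $C$ be the Carlitz module, $C_\theta(X)=X^q+\theta X$. Let $\pfrak\in A$ be monic irreducible of degree $\delta$, and let $\zeta$ run over its roots in $\FF$. For $a$ in the completion $A_\pfrak$, let $\ell_{j,\zeta}(a)$ be the $j$-th Taylor coefficient of $a$ at $\theta=\zeta$. For fixed $\zeta$, these $\FF_q$-linear maps identify $A_\pfrak$ with $\prod_{j\geq0}\FF_{q^\delta}$. On $A_\pfrak^\times$ we have
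\begin{equation}\label{eq:reduce}
\ell_{j,\zeta}^{\,q}=\ell_{j,\zeta^q},\qquad \prod_\zeta \ell_{0,\zeta}^{\,q-1}=1 .
\end{equation}
Call a finitely supported multi-index $\bm e=(e_{j,\zeta})$ \emph{reduced} if $0\leq e_{j,\zeta}\leq q-1$ for all $j,\zeta$, and $e_{0,\zeta}\neq q-1$ for some $\zeta$. By interpolation over $\FF_{q^\delta}$, every locally constant function on $A_\pfrak^\times$ with values in an $\FF$-vector space has a unique expansion
\[ \sum_{\bm e\text{ reduced}} z_{\bm e}\,\ell^{\bm e},\qquad \ell^{\bm e}:=\prod_{j,\zeta} \ell_{j,\zeta}^{\,e_{j,\zeta}}, \]
and each $z_{\bm e}$ is an $\FF$-linear combination of its values (compare \cite{Con}). The same holds on a product of such unit groups, with multi-indices that are reduced in each factor. The \emph{type} of $\bm e$ is the pair
\[ \Bigl(|\bm e|,\ \sum j\,e_{j,\zeta}\Bigr),\qquad |\bm e|:=\sum e_{j,\zeta}. \]
We order types lexicographically. They are additive over the factors of a product.

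Let $\lambda^{q-1}=-\theta$, and let $\omega_{j,\zeta}$ be the $j$-th Taylor coefficient at $t=\zeta$ of the Anderson--Thakur function $\omega(t)=\lambda\prod_{i\geq0}(1-t/\theta^{q^i})^{-1}$. With $|\theta|=q$ we have $|\omega_{0,\zeta}|=q^{1/(q-1)}$. The following facts are Proposition 3.1, Corollary 3.2, Theorem 3.8 and Theorem 3.13 of \cite{MP}, which builds on \cite{AP}.

\begin{thm}[{\bf Angl\`es--Pellarin, Maurischat--Perkins}]\label{thm:MP}\
\begin{enumerate}
\item The element $\omega_{j,\zeta}$ is an $\FF_q(\zeta)$-linear combination of points of $C[\pfrak^{j+1}]$.
\item Let $a\in A_\pfrak^\times$, and let $\sigma_a$ fix $\FF(\theta)$ and act as $C_a$ on $C[\pfrak^\infty]$. Then $\sigma_a(\omega_{j,\zeta})=\sum_{i=0}^j\ell_{i,\zeta}(a)\,\omega_{j-i,\zeta}$.
\item For $0\leq i<\delta$, the extension of $\ord_{\theta-\zeta}$ takes the value $q^i/(q^\delta-1)$ on $\omega_{0,\zeta^{q^i}}$.
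\item The monomials $\omega^{\bm e}:=\prod\omega_{j,\zeta}^{e_{j,\zeta}}$, with $\bm e$ reduced and supported in $j\leq n$, are a basis over $A[\zeta]$ of the ring of integers of $\FF_q(\theta,\zeta,C[\pfrak^{n+1}])$.
\end{enumerate}
\end{thm}

Put $\gamma_{\bm e}:=\prod_{j,\zeta}\omega_{0,\zeta}^{e_{j,\zeta}}$.

\begin{lem}[{\bf Leading terms}]\label{lem:leading}
Let $x=\sum c_{\bm e}\omega^{\bm e}$ be a finite sum over reduced multi-indices, for one or several primes, with coefficients fixed by all $\sigma_a$. Write $\sigma_a(x)=\sum z_{\bm e}\ell^{\bm e}(a)$. Then the indices of maximal type with $c_{\bm e}\neq0$ are the indices of maximal type with $z_{\bm e}\neq0$, and for these $z_{\bm e}=c_{\bm e}\gamma_{\bm e}$.
\end{lem}

\begin{proof}
Expand $\sigma_a(\omega^{\bm e})$ by Theorem \ref{thm:MP}(2). One term is $\gamma_{\bm e}\ell^{\bm e}(a)$, and all other monomials have smaller type. Reducing them by \eqref{eq:reduce} can only lower their type further.
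\end{proof}

\subsection{Hahn series and truncated algebras}
Let $\Omega$ be an algebraically closed field of characteristic $p$. Let $\HH$ be the field of series $\sum_{r\in\QQ}c_rT^r$ over $\Omega$ whose support contains no infinite increasing sequence. It is algebraically closed. We write $\deg$ for the largest exponent of a series.

Let $\HH_k\subset\HH$ be the $\Omega$-space of series in which every exponent is a sum of at most $k$ elements of $p^{\ZZ}$. The empty sum $0$ is allowed. Then $\HH_j\HH_k\subset\HH_{j+k}$, and every element of $\HH_k\setminus\Omega$ has positive degree. Digit conditions of this kind appear in Kedlaya's work \cite{Ked}.

\begin{lem}[{\bf Additive equations}]\label{lem:additive}
Let $L\in\Omega[X]$ be a non-zero additive polynomial. If $\xi\in\HH$ and $L(\xi)\in\HH_k$, then $\xi\in\HH_k$.
\end{lem}

\begin{proof}
The polynomial $L$ is a composite of scalars and copies of $X^p$ and $X^p-X$, and $\HH_k$ is stable under $p$-th roots. Suppose $\xi^p-\xi=c+\eta$, where $c\in\Omega$ and $\eta\in\HH_k$ has only positive exponents. The sum $\sum_{i\geq1}\eta^{1/p^i}$ defines an element of $\HH_k$, because the degrees of its terms tend to $0$. It differs from $\xi$ by a constant.
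\end{proof}

The next lemma adapts an argument of Erman, Sam and Snowden \cite{ESS} from polynomial rings to truncated ones. A \emph{$p$-monomial} is a monomial with all exponents less than $p$.

\begin{lem}[{\bf Freeness}]\label{lem:free}
Let $S=\bigoplus_{j\geq0} S_j$ be a commutative graded algebra with $S_0=\Omega$. Assume that every non-zero homogeneous $s$ of positive degree satisfies $s^p=0$, and $\partial s\neq0$ for some $\Omega$-linear derivation $\partial$ of degree $-1$. Let $\EE$ be a set of homogeneous elements lifting a basis of $S_+/S_+^2$. Then the $p$-monomials in $\EE$ are a basis of $S$.
\end{lem}

\begin{proof}
They span $S$. Let $x\in\EE$ have degree $j$. Let $S'$ be generated by a subset of $\EE\setminus\{x\}$ that contains all elements of $\EE$ of degree less than $j$. By induction on the number of generators in a relation, it suffices to show that $1,x,\dots,x^{p-1}$ are independent over $S'$ when the generators of $S'$ have degree at most $j$.

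Since $S'\supset S_{<j}$, each $\partial$ maps both $S'$ and $x$ into $S'$. Take a homogeneous relation $\sum_{i\leq n}a_ix^i=0$ of least degree, with $a_i\in S'$, $a_n\neq0$ and $0<n<p$. If $\deg a_n>0$, a derivation with $\partial a_n\neq0$ gives a relation of smaller degree. So we may take $a_n=1$. As $x\notin S'$, some $\partial$ does not kill $nx+a_{n-1}$. Applying it gives a relation of smaller degree in which $x^{n-1}$ has the non-zero coefficient $\partial(nx+a_{n-1})$. This is a contradiction.
\end{proof}

\section{Results}

\subsection{Loxton's theorem for $\Kab$}

\begin{thm}[{\bf Degree bound}]\label{thm:loxton}
For $x\in\LL(D)$, the map $u\mapsto\sigma_u(x)$ is the restriction to $\OO^\times$ of a polynomial function of degree at most $(q-1)\deg D$.
\end{thm}

\begin{proof}
Assume $x\neq0$. For each place $v$, fix an $\FF_q$-isomorphism $\OO_v\cong A_\pfrak$ with $\deg\pfrak=\deg v$. Expand $\sigma_u(x)=\sum z_{\bm e}\ell^{\bm e}(u)$ as in \S\ref{sec:digits}. Choose $\bm e=(\bm e_v)_v$ of maximal type with $z:=z_{\bm e}\neq0$. We must show that $|\bm e|\leq(q-1)\deg D$. We do so by estimating $z$ at every place.

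Fix $v$. Let $x'$ be the coefficient of $\prod_{v'\neq v}\ell^{\bm e_{v'}}$ in the expansion of $\sigma_u(x)$ on $\prod_{v'\neq v}\OO_{v'}^\times$. It is an $\FF$-linear combination of conjugates of $x$, so $x'\in\LL(D)$. The $\sigma_u$ commute and fix $\FF$. Hence the coefficients of $u\mapsto\sigma_u(x')$ on $\OO_v^\times$ are the $z_{\bm e'}$ for which $\bm e'$ agrees with $\bm e$ away from $v$. Among the indices with non-zero coefficient, $\bm e_v$ has maximal type.

Let $\ord$ extend $\ord_v$ to $\Kab$, and let $w$ be the place it induces on $\FF K$. It comes from an embedding of $\Kab$ in $K_v^{\mathrm{ab}}$. The Carlitz module is a Lubin--Tate module for the uniformizer $\pfrak$. So $K_v^{\mathrm{ab}}=\FF K_v(C[\pfrak^\infty])$, and for $u\in\OO_v^\times$ the automorphism $\sigma_u$ is that of Theorem \ref{thm:MP}(2). There is one root $\zeta_w$ of $\pfrak$ with $\ord(\theta-\zeta_w)>0$, and $w\mapsto\zeta_w$ is a bijection from the places of $\FF K$ above $v$ to the roots of $\pfrak$.

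The extension in Theorem \ref{thm:MP}(4) is totally ramified at $\theta-\zeta_w$, so its integral basis remains one after completion. As $D_v\in\ZZ$, we may therefore write $x'=\sum c_{\bm f}\omega^{\bm f}$ with $c_{\bm f}\in\FF K_v$ and $\ord(c_{\bm f})\geq-D_v$. Lemma \ref{lem:leading} gives
\[ \ord(z)\ \geq\ b_w:=-D_v+\ord(\gamma_{\bm e_v}). \]
By Theorem \ref{thm:MP}(3), the number $b_w$ depends only on $w$. Moreover, for a fixed root $\zeta$, the sum of $\ord(\omega_{0,\zeta})$ over all $w\mid v$ is
\[ \frac{1+q+\dots+q^{\deg v-1}}{q^{\deg v}-1}=\frac1{q-1}. \]
Thus $\sum_{w\mid v}b_w=-D_v\deg v+|\bm e_v|/(q-1)$. The norm of $z$ to $\FF K$ has a divisor of degree zero, whence
\[ 0\ \geq\ \sum_w b_w=-\deg D+\frac{|\bm e|}{q-1}. \qedhere \]
\end{proof}

\begin{cor}[{\bf House and degree}]\label{cor:carlitz}
Let $x\in\FF(\theta)(C_{\mathrm{tors}})$ be integral over $A$, and let $k\geq0$ be an integer. Then $x$ has house at most $q^{k/(q-1)}$ if and only if it is an $\FF$-linear combination of products of at most $k$ Carlitz torsion points.
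\end{cor}

\begin{proof}
Torsion points have absolute value at most $q^{1/(q-1)}$, which gives one direction.

Conversely, the torsion fields for distinct primes are linearly disjoint and have coprime discriminants. So Theorem \ref{thm:MP}(4) lets us write $x=\sum c_{\bm e}\omega^{\bm e}$ with $c_{\bm e}\in\FF[\theta]$. Take $\bm e$ of maximal type with $c_{\bm e}\neq0$. By Lemma \ref{lem:leading}, $c_{\bm e}\gamma_{\bm e}$ is an $\FF$-linear combination of conjugates of $x$. Comparing absolute values gives $(q-1)\deg c_{\bm e}+|\bm e|\leq k$. Now $\theta=-\lambda^{q-1}$ and $\lambda$ is a torsion point, so $c_{\bm e}\omega^{\bm e}$ has the required form by Theorem \ref{thm:MP}(1). Subtract it and use induction on the number of terms.
\end{proof}

\begin{rem}\label{rem:terms}
The number of terms cannot be bounded in terms of the house. The element $\omega_{0,\zeta}$ has house $q^{1/(q-1)}$. Its conjugates over $\FF_q(\theta)(C_{\mathrm{tors}})$ are the $\omega_{0,\zeta^{q^i}}$, by \cite[Corollary 3.2]{MP}. These are eigenvectors for $\delta$ distinct characters, so they are independent over $\FF$. Hence every expression of $\omega_{0,\zeta}$ as an $\FF$-linear combination of products of torsion points has at least $\delta$ terms.

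Also, the constant $q-1$ in Theorem \ref{thm:loxton} is optimal. Take $K=\FF_q(\theta)$, $D=m\infty$, and $x=\omega^{\bm e}$ with $|\bm e|=m(q-1)$.
\end{rem}

\subsection{From bounded sets to Hahn series}
The next result replaces the passage to a torsion coset in \cite{DZ,JXZ}.

\begin{prop}[{\bf Transfer}]\label{prop:transfer}
Let $x_{i,n}\in\LL(D)$ for $i\geq1$ and $n\geq0$, and put $k:=(q-1)\deg D$. Assume that the geometric degree of $x_{i,0}$ tends to infinity. Then there are an algebraically closed field $\Omega\supset\Kbar$ and series $\xi_n\in\HH_k$, with $\xi_0\notin\Omega$, such that every polynomial over $K$ vanishing at $(x_{i,n})_n$ for all $i$ also vanishes at $(\xi_n)_n$.
\end{prop}

\begin{proof}
Let $y_{i,n}$ be a polynomial function of degree at most $k$ extending $u\mapsto\sigma_u(x_{i,n})$.

\textbf{First step: passing to affine spaces.} For a finite set $\Sigma$ of places, put
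\[ V_\Sigma:=\{u\in\OO: u\equiv1 \bmod v\text{ for all }v\in\Sigma\}. \]
Let $y$ be a polynomial function of degree at most $k'$ that vanishes on $\OO^\times$. We claim that $y$ vanishes on $V_\Sigma$ if $\Sigma$ contains all places of degree at most $k'$. As $y$ involves finitely many components, we may use induction on the number of non-unit components of $u\in V_\Sigma$. Let $u_v$ be one of them, and let $\kappa_v\subset\OO_v$ be the coefficient field. Since $\dim_{\FF_q}\kappa_v>k'$, the sum of $y$ over $u+\kappa_v$ is zero. All terms other than $y(u)$ vanish by induction, and the claim follows.

Each group $V_\Sigma\cap\OO^\times$ has finite index in $\OO^\times$. So we can let $\Sigma_1\subset\Sigma_2\subset\cdots$ exhaust the places so slowly that the number of values of $y_{i,0}$ on $V_{\Sigma_i}$ tends to infinity. Choose affine coordinates $t_1,t_2,\dots$ identifying $V_{\Sigma_i}$ with a product of copies of $\FF_p$. Let $R_j$ be the ultraproduct over $i$ of the spaces of functions $V_{\Sigma_i}\to\Kbar$ given by polynomials of degree at most $j$ in these coordinates.

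Then $R:=\bigcup R_j$ is a filtered algebra over the algebraically closed field $\Omega:=R_0$. Each $R_j$ is stable under $p$-th powers, because $t_l^p=t_l$. The elements $y_n:=(y_{i,n})_i$ lie in $R_k$, and by the claim they satisfy all the relations in the statement. Moreover $y_0$ is a root of no non-zero polynomial over $\Omega$. It remains to find an $\Omega$-algebra map $\rho:R\to\HH$ with $\rho(R_k)\subset\HH_k$ and $\rho(y_0)\notin\Omega$.

\textbf{Second step: the structure of $R$.} The graded algebra $S:=\operatorname{gr}R$ is the degreewise ultrapower of $\Kbar[t_1,t_2,\dots]/(t_1^p,t_2^p,\dots)$. It satisfies the hypotheses of Lemma \ref{lem:free}, the derivations being sequences of partial derivatives. For $j\geq1$, the degree $j$ part of $S_+/S_+^2$ is $R_j/R_j'$, where
\[ R_j':=R_{j-1}+\sum_{0<a<j}R_aR_{j-a}. \]
The $p$-th power map makes $R_j/R_j'$ a left module over the ring of additive polynomials over $\Omega$. Let $\BB_j\subset R_j$ lift a maximal independent subset of this module, and put $\BB:=\bigcup\BB_j$.

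The elements $b^{p^i}$, for $b\in\BB_j$ and $i\geq0$, are $\Omega$-independent in $R_j/R_j'$. Complete them to a basis, for every $j$. By Lemma \ref{lem:free}, the $p$-monomials in the resulting elements are a basis of $R$. Every monomial in $\BB$ is a $p$-monomial in the $b^{p^i}$ in exactly one way. Hence $\Omega[\BB]$ is a polynomial ring, and $R$ is a free module over it.

By maximality of $\BB_j$, every $r\in R_j$ satisfies a relation
\begin{equation}\label{eq:integral}
L(r)-\sum_{b\in\BB_j}L_b(b)\in R_j'
\end{equation}
with additive polynomials $L\neq0$ and $L_b$, almost all zero. By induction on $j$, the ring $R$ is integral over $\Omega[\BB]$.

\textbf{Third step: specialization.} The ring $\Omega[\BB]$ is normal, and $R$ is integral and torsion free over it. So $\Omega[\BB][y_0]\cong\Omega[\BB][Y]/(\mu)$ with $\mu$ monic. Some coefficient of $\mu$ is non-constant. Choose $c_b\in\Omega$ such that it stays non-constant under $b\mapsto c_bT$. The specialized polynomial has a root in $\HH\setminus\Omega$, and we send $y_0$ to this root. Since $\HH$ is algebraically closed, the map extends to the integral extension $R$. Call it $\rho$. We have $\rho(\BB)\subset\HH_1$. Then \eqref{eq:integral} and Lemma \ref{lem:additive} give $\rho(R_j)\subset\HH_j$ by induction on $j$.
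\end{proof}

\subsection{Maps whose degree is not a power of $p$}
A \emph{regular endomorphism} of $\Aff^N$ of degree $d\geq2$ is given by polynomials of degree $d$ whose leading forms have no common non-trivial zero. A \emph{H\'enon map} is a composite of maps
\[ (X,Y)\mapsto(Y,P_j(Y)-a_jX),\qquad j=1,\dots,m, \]
with $a_j\neq0$ and $\deg P_j\geq2$. Its degree is $d=\prod\deg P_j$.

A \emph{constant subsystem} of $f:\Aff^N\to\Aff^N$ consists of an affine algebraic set $W$ over $\FF$, an endomorphism $\varphi$ of $W$, and a morphism $\iota:W_{\Kbar}\to\Aff^N_{\Kbar}$ such that $\iota\circ\varphi=f\circ\iota$ and $\iota(W(\FF))$ is infinite.

\begin{thm}[{\bf Regular endomorphisms and H\'enon maps}]\label{thm:higher}
Let $f$ be a regular endomorphism or a H\'enon map over $K$, of degree $d$.
\begin{enumerate}
\item The coordinates of the preperiodic points of $f$ over $\Kab$ form a bounded set.
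\item If $d$ is not a power of $p$, they generate a finite extension of $\FF K$.
\item If $d$ is not a power of $p$, then $f$ has infinitely many preperiodic points over $L^{\mathrm{ab}}$ for some finite $L/K$ if and only if it has a constant subsystem.
\end{enumerate}
\end{thm}

\begin{proof}
(1) For a regular endomorphism, the Nullstellensatz gives constants $c_v\geq1$, almost all equal to $1$, such that $\|x\|_v>c_v$ implies $\|f(x)\|_v>\|x\|_v$. Such an $x$ is not preperiodic. The orbit of a point under a H\'enon map has the form $(\eta_{mn},\eta_{mn+1})_{n\in\ZZ}$, where
\begin{equation}\label{eq:henon}
\eta_{j+1}=P_j(\eta_j)-a_j\eta_{j-1}
\end{equation}
and the indices of $P_j$ and $a_j$ are read modulo $m$. For a finite orbit, apply \eqref{eq:henon} at an index where $|\eta_j|_v$ is maximal. This gives a bound of the same kind.

(2) Suppose not. By Lemma \ref{lem:finite}, there are preperiodic points $x_i$ for which the geometric degree of one fixed coordinate tends to infinity. Apply Proposition \ref{prop:transfer} to the coordinates of all $f^n(x_i)$, where $n\geq0$, or $n\in\ZZ$ in the H\'enon case. We obtain a point $\xi$ with $f^n(\xi)\in\HH_k^N$ for all these $n$. The largest degree $r$ of a coordinate of $\xi$ is positive.

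For a regular endomorphism, the largest degree of a coordinate of $f^n(\xi)$ is $rd^n$. For a H\'enon map, write $\xi=(\eta_0,\eta_1)$. By \eqref{eq:henon}, for all $n\geq 0$ we have $\deg\eta_{mn+1}=rd^n$ if $\deg\eta_1\geq\deg\eta_0$, and $\deg\eta_{-mn}=rd^n$ otherwise.

In all cases, each $rd^n$ is a sum of at most $k$ powers of $p$. So it has at most $k$ non-zero digits in base $p$. But $\log_pd$ is irrational, so the numbers $\log_p(rd^n)$ are dense modulo $1$. Hence some $rd^n$ begins with $k+1$ digits equal to $1$, a contradiction.

(3) All points of $W(\FF)$ are preperiodic, and their images are defined over $\FF L$ for some finite $L/K$. This gives one direction. For the other we may take $L=K$. By (1) and (2), the preperiodic points lie in $V:=(\LL(D)\cap E)^N$ with $E/\FF K$ finite. This is a finite dimensional $\FF$-vector space. The set
\[ W:=\{x\in V: f^n(x)\in V\text{ for all }n\geq0\} \]
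is Zariski closed in $V$ and infinite, and $f$ induces an endomorphism of it over $\FF$. Together with the linear map $V\otimes_\FF\Kbar\to\Kbar^N$, it is a constant subsystem.
\end{proof}

\subsection{Relations along cubes}
When the degree is a power of $p$ we use a second consequence of Theorem \ref{thm:loxton}.

\begin{prop}[{\bf Cube relation}]\label{prop:cube}
Let $f\in K[X]$ have degree at least two, and suppose that its preperiodic points in $\Kab$ have unbounded geometric degree. Then some extension of $\Kbar$ contains elements $X_1,\dots,X_M$, pairwise algebraically independent over $\Kbar$, such that $M\geq 2$ and, for fixed signs,
\begin{equation}\label{eq:cube}
\sum_{j=1}^M\pm f^n(X_j)=0\qquad\text{for all }n\geq0 .
\end{equation}
\end{prop}

\begin{proof}
The preperiodic points lie in some $\LL(D)$ with $\deg D>0$. Put $k:=(q-1)\deg D$. For $u,h_0,\dots,h_k\in\OO$, consider the cube with vertices $u_\varepsilon:=u+\sum\varepsilon_jh_j$, where $\varepsilon\in\{0,1\}^{k+1}$. A polynomial function of degree at most $k$ is killed by $k+1$ successive differences. So if all vertices are units and $x\in\Kab$ is preperiodic, Theorem \ref{thm:loxton} applied to $f^n(x)$ gives
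\begin{equation}\label{eq:cubex}
\sum_\varepsilon(-1)^{|\varepsilon|}f^n(\sigma_{u_\varepsilon}x)=0\qquad\text{for all }n\geq0 .
\end{equation}

Choose the cube at random, independently at each place $v$, using Haar measure conditioned on all vertices being units. Fix $\varepsilon\neq\varepsilon'$, and let $\rho_v$ be the density of $(u_\varepsilon,u_{\varepsilon'})$ with respect to the Haar probability measure on $(\OO_v^\times)^2$. Any three distinct points of $\{0,1\}^{k+1}$ are affinely independent over $\FF_p$. So before conditioning, any three vertices are independent and uniform. Given two unit vertices, the others are therefore all units with probability between $1-2^{k+1}q^{-\deg v}$ and $1$.

It follows that each $\rho_v$ is bounded and that $\rho_v=1+O(q^{-\deg v})$. Since $\int\rho_v=1$, we get $\int\rho_v^2=1+O(q^{-2\deg v})$, and the product of these integrals converges. By Cauchy--Schwarz, $(u_\varepsilon,u_{\varepsilon'})$ lies in an open and closed subset of $(\OO^\times)^2$ of measure $\beta$ with probability $O(\beta^{1/2})$.

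Now take preperiodic points $x_i$ whose orbits under $\OO^\times$ have sizes $n_i\to\infty$. For non-zero $\Phi\in\Kbar[X,Y]$, the pairs $(u,u')$ with $\Phi(\sigma_ux_i,\sigma_{u'}x_i)=0$ form a set of measure at most $\deg\Phi/n_i$. There are countably many $\Phi$. So we can choose a cube for each $i$ such that, for every $\Phi$ and all large $i$, we have $\Phi(\sigma_{u_\varepsilon}x_i,\sigma_{u_{\varepsilon'}}x_i)\neq0$ for all $\varepsilon\neq\varepsilon'$. The elements $(\sigma_{u_\varepsilon}x_i)_i$ of the ultrapower of $\Kbar$ are then pairwise algebraically independent, and \eqref{eq:cubex} gives \eqref{eq:cube}.
\end{proof}

\subsection{Rigidity in degree a power of $p$}\label{sec:rigid}
In this subsection $f\in\Kbar[X]$ has degree $d$, a power of $p$, and separable degree $d_s>1$. A \emph{branch point} is a point of $\Aff^1$ with fewer than $d_s$ preimages. We show that \eqref{eq:cube} forces an additive structure. This is a statement of the kind given by the trichotomy for difference fields \cite{CHP}, as used in dynamics by Medvedev and Scanlon \cite{MS}. We give a direct proof of the form we need.

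Let $F\supset\Kbar$ be algebraically closed, let $x$ be transcendental over $F$, and put $x_n:=f^n(x)$. A \emph{chain} for $f$ is a sequence of finite extensions $E_n/F(x_n)$ of bounded degree, defined for all large $n$, with $E_{n+1}\subset E_n$. It is \emph{stable} if the extensions are separable and $E_n=E_{n+1}(x_n)$.

In a stable chain the degrees are non-decreasing, hence eventually constant. From then on, the Galois closures again form a stable chain. A \emph{Galois chain} is a stable chain of Galois extensions of constant degree. Restriction identifies all its Galois groups with one group $G$. The prime-to-$p$ part of $|G|$ is its \emph{tame degree}.

\begin{lem}[{\bf Galois chains}]\label{lem:chain}
Let $(E_n)$ be a Galois chain of tame degree $e$.
\begin{enumerate}
\item For large $n$ we have $E_n=F(z_n)$, where $x_n$ is a polynomial in $z_n$ and $G$ acts on $z_n$ by affine substitutions.
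\item If $e>1$, then $e\leq d$. Moreover there is then a point $c\in\Kbar$ of exact period $m$, whose cycle consists of branch points, such that
\begin{equation}\label{eq:lift}
f^m(X^e+c)=g(X)^e+c\qquad\text{for some }g\in\Kbar[X].
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
(1) The genus $\gamma$ of $E_n$ and the number $s$ of poles of $x_n$ in $E_n$ are non-increasing, so they are eventually constant. The poles are then totally ramified in $E_n/E_{n+1}$. This extension has separable degree $d_s$, a power of $p$, so the ramification of its separable part is wild. Riemann--Hurwitz gives
\[ 2\gamma-2>d_s(2\gamma-2)+s(d_s-1). \]
Hence $\gamma=0$ and $s=1$, which proves (1).

(2) By (1), the fixed field of the translations in $G$ is $F((x_n-c_n)^{1/e})$ for some $c_n\in F$. It contains an $e$-th root of $x_{n+1}-c_{n+1}$. So every zero of $f-c_{n+1}$ other than $c_n$ has multiplicity divisible by $e$. As $e\nmid d$, we have $f(c_n)=c_{n+1}$. As $d_s>1$ and $d$ is a power of $p$, there is a second zero. Therefore $e\leq d$, and $c_{n+1}$ is a branch point. The branch points are finite in number and lie in $\Kbar$, so some $c=c_n$ is periodic, say of period $m$. Then $f^m(x_n)-c$ is an $e$-th power in $F((x_n-c)^{1/e})$, which is \eqref{eq:lift}.
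\end{proof}

Let $e$ be the largest tame degree of a Galois chain for $f$, over all $F$. If $e>1$, take $c,m,g$ from the lemma. If $e=1$, let $c$ be a fixed point, put $m=1$, and define $g$ by \eqref{eq:lift}. In both cases $g(0)=0$, and $g$ has degree $d^m$ and separable degree $d_s^m$. We keep this notation. We write $E^{\mathrm{perf}}$ for the perfect closure of a field $E$.

\begin{lem}[{\bf A maximal lift}]\label{lem:core}
Suppose that $g$ is not additive. Then there are an additive polynomial $\alpha\neq0$ and a polynomial $h$ over $\Kbar$ with $\alpha\circ h=g\circ\alpha$ and the following property. For every chain $E_n/F(z_n)$ for $h$, and every $n$, we have $E_N\subset F(z_n)^{\mathrm{perf}}$ for all large $N$.
\end{lem}

\begin{proof}
\textbf{First step: Galois chains for $g$ have tame degree $1$.} Let $E_n'/F(t_n)$ be such a chain, with group $G'$, where $t_n=g^n(t)$. Put $x:=t^e+c$, so that $x_{mn}=t_n^e+c$. Since $e$ and $d$ are coprime, $F(t_n)=F(x_{mn},t_{n+1})$. Hence $E_i:=E_n'(x_i)$ is independent of $n\geq i/m$. These fields form a stable chain for $f$, of degree $e|G'|$. Passing to its Galois closure and using the maximality of $e$, we see that $G'$ is a $p$-group.

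By Lemma \ref{lem:chain}(1), $G'$ acts by translations. So for large $n$, the field $E_n'$ is generated over $F(t_n)$ by the roots of $w^p-w=at_n$, where $a$ runs over a finite subgroup $\Lambda_n\subset F$.

\textbf{Second step: there is a largest such chain.} Write $g=\sum g_iX^i$. Modulo polynomials of the form $w^p-w$, we have the unique reduced form
\[ a\,g(X)\equiv\sum_{p\nmid j}\lambda_j(a)X^j,\qquad \lambda_j(a):=\sum_{i\geq0}(a\,g_{jp^i})^{1/p^i}. \]
Since $g$ is not additive, the common kernel $\Lambda^*$ of the $\lambda_j$ with $j>1$ is a finite subgroup of $\Kbar$. By Artin--Schreier theory, the equality $E_n'=E_{n+1}'(t_n)$ means that $\Lambda_{n+1}\subset\Lambda^*$ and $\Lambda_n=\lambda_1(\Lambda_{n+1})$.

Let $\Lambda$ be the group of those elements of $\Lambda^*$ that have an infinite backward orbit under $\lambda_1$ inside $\Lambda^*$. Then $\Lambda_n\subset\Lambda$ for large $n$. As $\Lambda^*$ is finite, $\Lambda$ is a union of cycles of $\lambda_1$, so $\lambda_1(\Lambda)=\Lambda$.

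Let $M(t)$ be generated over $\Kbar(t)$ by the roots of $w^p-w=at$ for $a\in\Lambda$. The fields $M(t_n)$ form a Galois chain for $g$, and every stable chain for $g$ over $F$ is eventually contained in $F\cdot M(t_n)$. By Lemma \ref{lem:chain}(1), we can write $M(t)=\Kbar(z)$ and $t=\alpha(z)$ with $\alpha$ additive. The inclusion $M(g(t))\subset M(t)$ gives a rational function $h$ with $\alpha\circ h=g\circ\alpha$. This identity shows that $h$ is a polynomial.

\textbf{Third step: arbitrary chains.} Let $E_n/F(z_n)$ be a chain for $h$. Put $t_n:=\alpha(z_n)$, so that $F(z_n)=F\cdot M(t_n)$. Let $E_n^s$ be the separable closure of $F(t_n)$ in $E_n$. For fixed $n$, the fields $E_N^s(t_n)$ decrease with $N$, so they are eventually equal to a field $E_n'$. The $E_n'$ form a stable chain for $g$. Thus $E_n'\subset F(z_n)$ for large $n$, and then for all $n$, since $E_n'=E_{n+1}'(t_n)$. So $E_N^s\subset F(z_n)$ for large $N$.
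\end{proof}

\begin{prop}[{\bf Rigidity}]\label{prop:rigid}
If \eqref{eq:cube} has a solution with pairwise algebraically independent coordinates, then $g$ is additive.
\end{prop}

\begin{proof}
Suppose not, and take $\alpha$ and $h$ from Lemma \ref{lem:core}. Then $h$ has the same degree and separable degree as $g$, and $h-h(0)$ is not additive.

\textbf{First step: $h$ has few symmetries.} Consider the M\"obius maps $\mu$ over $F$ such that $h\circ\mu=\mu_1\circ h$ for some M\"obius map $\mu_1$. Since $h$ has $p$-power degree and is not purely inseparable, $\infty$ is its only totally ramified point. So these $\mu$ form an algebraic subgroup of the affine group. If it were infinite, it would contain all translations or all homotheties about one point. Then $h-h(0)$ would be additive, or $h$ would be purely inseparable. Hence this group is finite. The same holds after raising the coefficients of $h$ to a power of $p$.

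\textbf{Second step: a moving correspondence.} Put $\Pi(X):=\alpha(X)^e+c$, so that $\Pi\circ h=f^m\circ\Pi$. Let $Y\subsetneq\Aff^M$ be defined by the equations $\sum\pm\Pi(h^n(Z_j))=0$ for $n\geq0$. The finite map $h\times\dots\times h$ sends $Y$ into itself. By hypothesis, some component of $Y$ projects dominantly to every coordinate plane. Each component of maximal dimension among those with this property is mapped onto another one.

Let $Z$ be a generic point of such a component. After renumbering, let $Z_1,\dots,Z_r$ be a minimal algebraically dependent set of its coordinates. Then $r\geq3$. For every $n$, the tuple $(h^n(Z_1),\dots,h^n(Z_r))$ is again minimally dependent, and it satisfies one of finitely many irreducible equations.

Let $F$ be the algebraic closure of $\Kbar(Z_3,\dots,Z_r)$, and put $z:=Z_1$ and $z':=Z_2$. Both are transcendental over $F$. The fields $F(z_n,z_n')$ have bounded degree over $F(z_n)$ and over $F(z_n')$, so they form a chain for $h$ in two ways.

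\textbf{Third step: descent.} By Lemma \ref{lem:core}, there are $l$ and a power $P$ of $p$ with $w:=(z_l')^P\in F(z)$. Put $w_1:=(z_{l+1}')^P$. Then $w_1=\tilde h(w)$, where $\tilde h$ is $h$ with its coefficients raised to the power $P$. Applying the lemma with $z$ and $z'$ exchanged, we find $N$ and a power $P'$ of $p$ such that
\[ F(z_N^{P'})\subset F(w_1)\subset F(w)\subset F(z). \]

Let $\operatorname{Aut}(F/\Kbar)$ act on $F(z)$, fixing $z$. It fixes $z_N$, and so it permutes the finitely many intermediate fields of the simple extension $F(z)/F(z_N^{P'})$. A subgroup of finite index therefore preserves $F(w)$ and $F(w_1)$. Each of its elements sends $w$ to $\mu(w)$ and $w_1$ to $\mu_1(w_1)$, for M\"obius maps with $\tilde h\circ\mu=\mu_1\circ\tilde h$. By the first step, $w$ has a finite orbit under $\operatorname{Aut}(F/\Kbar)$. Hence $w\in\Kbar(z)$. This contradicts the algebraic independence of $Z_1$ and $Z_2$.
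\end{proof}

\subsection{Polynomials with infinitely many abelian preperiodic points}
We use three published results.
\begin{itemize}
\item[(a)] A non-isotrivial polynomial of degree at least two has finitely many preperiodic points in each finite extension of $\FF K$ (Benedetto \cite{Ben}; see also Baker \cite{Bak}).
\item[(b)] Let $\phi$ be a Drinfeld module of generic characteristic over $\Kbar$, and let $A'$ be the normalization of $\End(\phi)$. Then $\phi$ is isogenous to the restriction of a Drinfeld $A'$-module $\psi$, and $\End(\psi)=A'$ (Hayes \cite[\S3]{Hay}).
\item[(c)] If such a $\psi$ has rank $r'$ and is defined over a global field, then the image of its adelic Galois representation is open in $\operatorname{GL}_{r'}(\widehat{A'})$ (Pink--R\"utsche \cite{PR}).
\end{itemize}
Special characteristic is excluded by the following lemma. Its proof rests on the familiar link between ramification and the radius of convergence of Taylor expansions.

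\begin{lem}[{\bf Special characteristic}]\label{lem:special}
Let $\phi$ be a Drinfeld $\FF_p[t]$-module of special characteristic over $K$, and let $p\nmid e$. The elements of $\Kab$ of the form $y^e$, with $y$ a torsion point of $\phi$, have bounded geometric degree.
\end{lem}

\begin{proof}
Let $b$ generate the characteristic ideal, and put $B:=\phi_b$. This additive polynomial has no linear term. The points $y$ in question lie in the module $\mathcal T$ of separable torsion points. The kernel of $B$ is finite, so $\mathcal T$ is the sum of a finite module and a module $\mathcal T_0$ with $B(\mathcal T_0)=\mathcal T_0$. After a finite separable extension, the finite module lies in $K$. It suffices to bound the conductors of the fields $K(y^e)$.

At almost all $v$, the non-zero coefficients of $B$ are units. There a non-zero point with finite orbit under $B$ is a unit. So inertia acts trivially on $\mathcal T$.

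Let $v$ be one of the remaining places, and write $K_v=\kappa((\pi))$. The map $a(\pi)\mapsto a(\pi+\varepsilon)$ extends uniquely to a ring homomorphism $\DD:K_v^{\mathrm{sep}}\to K_v^{\mathrm{sep}}[[\varepsilon]]$ congruent to the identity modulo $\varepsilon$. It commutes with the Galois action. Let $\tilde B$ be obtained by applying $\DD$ to the coefficients of $B$. Given $y_0\in\mathcal T_0$, choose $y_i\in\mathcal T_0$ with $B(y_{i+1})=y_i$. Then
\[ \DD y_i-y_i=(\tilde B-B)(y_{i+1})+\tilde B(\DD y_{i+1}-y_{i+1}). \]
Since $\tilde B$ has no linear term, iteration gives the $\varepsilon$-adically convergent sum
\begin{equation}\label{eq:taylor}
\DD y_0-y_0=\sum_{i\geq0}\tilde B^{\,i}\bigl((\tilde B-B)(y_{i+1})\bigr).
\end{equation}

For $\rho<|\pi|$, put $\|\sum c_j\varepsilon^j\|:=\sup|c_j|\rho^j$. Then $\|\DD a-a\|\leq|a|\rho/|\pi|$ for $a\in K_v$. There is $\eta>0$, independent of $\rho$, such that $\tilde B$ preserves the ball $\|\cdot\|\leq\eta$. The torsion points are bounded at $v$. So we can fix $\rho$ with $\|(\tilde B-B)(y)\|\leq\eta$ for all $y\in\mathcal T$. By \eqref{eq:taylor}, $\DD y$ converges on $|\varepsilon|<\rho$ for all $y\in\mathcal T_0$, and hence for all $y\in\mathcal T$.

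Suppose that $E:=K_v(y^e)$ is abelian over $K_v$, and let $\varepsilon_0\in K_v$ satisfy $|\varepsilon_0|<\rho$. Evaluating $\DD$ at $\varepsilon_0$ gives an automorphism of $E$ that commutes with $\Gal(E/K_v)$ and extends the automorphism $\pi\mapsto\pi+\varepsilon_0$ of $K_v$. By functoriality of local reciprocity, $\pi$ and $\pi+\varepsilon_0$ have the same symbol in $\Gal(E/K_v)$. So all units $1+\varepsilon_0/\pi$ have trivial symbol. This bounds the conductor at $v$.
\end{proof}

\begin{thm}[{\bf Classification}]\label{thm:DZ}
Let $f\in K[X]$ have degree at least two. Then $f$ has infinitely many preperiodic points in $L^{\mathrm{ab}}$ for some finite extension $L/K$ if and only if $f$ is isotrivial or of CM type.
\end{thm}

\begin{proof}
If $f\in\FF[X]$, all points of $\FF$ are preperiodic. If $f(X^e)=g(X)^e$ is of CM type, then the module $\psi$ of (b) has rank one. So the torsion points $y$ of $t\mapsto g$ are abelian over a finite extension of $K$, and the points $y^e$ are preperiodic for $f$.

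Conversely, suppose that $f$ is not isotrivial and has infinitely many preperiodic points in $\Kab$, after replacing $K$ by $L$. By (a) and Lemma \ref{lem:finite}, their geometric degrees are unbounded. This remains true after any further finite extension of $K$. By Theorem \ref{thm:higher}, the degree of $f$ is a power of $p$. Also $f$ is not purely inseparable, since it would then be conjugate to a power map.

We are therefore in the setting of \S\ref{sec:rigid}. Propositions \ref{prop:cube} and \ref{prop:rigid} show that the polynomial $g$ in \eqref{eq:lift} is additive. Enlarge $K$ to contain $c$ and the coefficients of $g$, and let $\phi_t:=g$. The preperiodic points of $f$ are the $y^e+c$ with $y$ a torsion point of $\phi$. By Lemma \ref{lem:special}, $\phi$ has generic characteristic.

In particular $g$ has no finite critical point. By \eqref{eq:lift}, $f^m$ then has no branch point other than $c$. If $e>1$, the cycle of $c$ consists of branch points of $f$, and hence of $f^m$. So $m=1$ in all cases.

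It remains to show that the module $\psi$ of (b) has rank $r'=1$. Suppose $r'\geq2$, and enlarge $K$ so that $\psi$ and the isogeny are defined over $K$. By (c), the Galois image contains a principal congruence subgroup of some level $\nfrak$. We may take $\nfrak$ divisible by all primes with residue field $\FF_2$. Then there is a unit $a\in\widehat{A'}$ such that $a-1$ generates $\nfrak\widehat{A'}$. Taking commutators of elementary matrices with diagonal matrices having one entry $a$, we see that the image of $\Gal(K^{\mathrm{sep}}/\Kab)$ contains all elementary matrices with off-diagonal entry in $\nfrak^2$.

Let $(y_1,\dots,y_{r'})\in(\operatorname{Frac}(A')/A')^{r'}$ be a torsion point of $\psi$ with at most $e$ conjugates over $\Kab$. Then each module $\nfrak^2y_j$ has at most $e$ elements, and only finitely many points have this property. So only finitely many torsion points $y$ of $\phi$ satisfy $y^e\in\Kab$. This contradiction shows that $r'=1$, and $f$ is of CM type.
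\end{proof}

\begin{rem}
Two cases are not settled here. In dimension at least two we have no classification when the degree is a power of $p$. Products of polynomials of CM type show that Theorem \ref{thm:higher}(2) fails in such degrees. Secondly, the preperiodic points of a general rational function, and points of small positive height, need not form bounded sets. Theorem \ref{thm:loxton} therefore does not apply to them directly.
\end{rem}

\end{document}
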